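\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Sp}{{\mathbb S}^{N}_+}
\newcommand{\Se}{{\mathbb S}^{N-1}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Blow-up profiles for systems with Neumann boundary coupling]
{A short proof of the classification of blow-up profiles for elliptic
systems with Neumann boundary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Felli and Ferrero on the
blow-up profiles of an elliptic system with Neumann boundary coupling.
One estimate, obtained by variation of constants for the Fourier
coefficients on half-spheres, shows that the vanishing order is finite
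and identifies the profile. No frequency function, Carleman inequality
or compactness argument is needed, and the potential only has to be
locally bounded. The applications to fourth order and fractional
equations are recovered as well.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s:intro}

This paper concerns the behaviour at the origin of solutions to
\begin{equation}\label{eq:system}
\begin{cases}
\Delta U=V,\quad \Delta V=0,&\text{in }B_R^+,\\[2pt]
\partial_\nu U=0,\quad \partial_\nu V=hu,&\text{on }B_R'.
\end{cases}
\end{equation}
Here $z=(x,t)\in\R^N\times\R$, $B_r$ is the ball of radius $r$ about
$0$ in $\R^{N+1}$,
\[
B_r^+=B_r\cap\{t>0\},\qquad B_r'=B_r\cap\{t=0\},\qquad
S_r^+=\partial B_r\cap\{t>0\},
\]
$\nu$ is the outer normal, and $u$ is the trace of $U$ on $B_R'$.
Yang's higher order version \cite{Y} of the Caffarelli--Silvestre
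extension \cite{CS} turns the equation $(-\Delta)^{3/2}u=au$ into
\eqref{eq:system} with $h=-2a$. Felli and Ferrero
\cite[Theorem 1.1]{FF} proved that a nontrivial solution of
\eqref{eq:system} has an integer vanishing order and a unique blow-up
profile, and they computed this profile. Our aim is to give a short
proof of their theorem.

The proof in \cite{FF}, which is the only one we know, follows the
frequency method of Garofalo and Lin \cite{GL} in the form developed by
Fall and Felli \cite{FaFe}; see \cite{FF2,DFV} for related uses of that
method. It requires $H^2$ regularity, a Pohozaev identity, a delicate
bound for an integral over $\partial B_r'$ in the derivative of the
frequency, and a compactness argument. At the end, the differential
equations for the Fourier coefficients of $U$ and $V$ are solved by
variation of constants \cite[Lemma 3.3]{FF}, in order to fix the
normalization and to dispose of subsequences.

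Unique continuation has also been obtained from Carleman inequalities,
for rougher potentials: see R\"uland \cite{R} and Prasad \cite{P} for
powers of the Laplacian in $(0,1)$, and Garc\'ia-Ferrero and R\"uland
\cite{GR} for higher powers. For scalar Robin problems, Li \cite{Li}
removes the boundary term by an auxiliary function, applies interior
unique continuation theorems, and finds homogeneous blow-up limits
along subsequences. These results do not identify the profile of a
solution to \eqref{eq:system}.

We show that the last tool of \cite{FF}, variation of constants,
suffices for the whole theorem. The main point is the choice of norm.
Solving the radial equations gains one derivative on the half-sphere.
The boundary coupling maps $H^1$ to $H^{-1}$ and so loses two
derivatives, while the interior coupling loses none. If $U$ is measured
in $H^1$ and $V$ in $L^2$, each equation has exactly one derivative to
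recover. This leads to a Taylor formula whose constants do not depend
on the order (Lemma \ref{l:taylor}), and the theorem follows quickly
from it.

The way we use this formula is classical. Raising the vanishing order
step by step, with uniform constants, until a nonzero coefficient
appears goes back to Hartman and Wintner \cite{HW}. Lower bounds for
solutions of differential inequalities in Hilbert space, by splitting
the spectrum at an arbitrary level, belong to the theory of Lax
\cite{Lax}, Cohen and Lees \cite{CL}, and Agmon and Nirenberg
\cite{AN}; Lemma \ref{l:taylor} is a variant of their estimates. See
also \cite{BCJLS} for elliptic equations viewed as evolutions in the
radius, and \cite{P} for a recent use of uniform bounds on Taylor
remainders. No result of the papers mentioned so far is used in our
proofs.

Let $N\geq2$, $R>0$ and $h\in L^\infty_{\rm loc}(B_R')$. This includes
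the setting of \cite{FF}, where $N>3$ and $h\in C^1(B_R')$. As in
\cite{FF}, a pair $(U,V)\in H^1(B_R^+)\times H^1(B_R^+)$ is a weak
solution to \eqref{eq:system} if, for all $\phi\in H^1(B_R^+)$ with
zero trace on $S_R^+$, the following integrals exist and
\begin{equation}\label{eq:weak}
\int_{B_R^+}\nabla U\cdot\nabla\phi\,dz=-\int_{B_R^+}V\phi\,dz,\qquad
\int_{B_R^+}\nabla V\cdot\nabla\phi\,dz=\int_{B_R'}hu\phi\,dx.
\end{equation}

Write $\Sp=S_1^+$, $\Se=\partial\Sp$ and $\N=\{0,1,2,\dots\}$. The
Neumann eigenvalues of the Laplace--Beltrami operator on $\Sp$ are
$\lambda_k=k(k+N-1)$, $k\in\N$. Let $\{Y_{k,m}\}_{m=1}^{M_k}$ be an
$L^2(\Sp)$-orthonormal basis of the eigenspace of $\lambda_k$. Each
$Y_{k,m}$ is the restriction of a homogeneous harmonic polynomial
$P_{k,m}$ of degree $k$ which is even in $t$, and together the
$Y_{k,m}$ form a basis of $L^2(\Sp)$. These facts follow by even
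reflection from the theory of spherical harmonics
\cite[Chapter 5]{ABR}. We set $\kappa_k=2k+N-1$ and
\begin{gather*}
\varphi_{k,m}(r)=\int_{\Sp}U(r\theta)Y_{k,m}(\theta)\,dS,\qquad
\psi_{k,m}(r)=\int_{\Sp}V(r\theta)Y_{k,m}(\theta)\,dS,\\
\zeta_{k,m}(r)=\int_{\Se}h(r\theta')u(r\theta')Y_{k,m}(\theta',0)\,dS'.
\end{gather*}
Since $U,V\in H^1(B_R^+)$, the functions $\varphi_{k,m}$ and
$\psi_{k,m}$ are absolutely continuous on compact subintervals of
$(0,R]$.

\begin{Theorem}\label{t:main}
Let $(U,V)\neq(0,0)$ be a weak solution to \eqref{eq:system}. There is
$\ell\in\N$ such that, as $\lambda\to0^+$,
\[
\lambda^{-\ell}U(\lambda\,\cdot)\to\widehat U
=\sum_{m=1}^{M_\ell}\alpha_{\ell,m}P_{\ell,m},\qquad
\lambda^{-\ell}V(\lambda\,\cdot)\to\widehat V
=\sum_{m=1}^{M_\ell}\alpha'_{\ell,m}P_{\ell,m}
\]
strongly in $H^1(B_1^+)$, with error $O(\lambda^\delta)$ for every
$\delta\in(0,1)$. The coefficients are given by
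\begin{align}
\label{eq:alpha}
\alpha_{\ell,m}&=R^{-\ell}\varphi_{\ell,m}(R)-\frac1{\kappa_\ell}
\int_0^R\big(s^{1-\ell}-R^{-\kappa_\ell}s^{N+\ell}\big)
\psi_{\ell,m}(s)\,ds,\\
\label{eq:alpha'}
\alpha'_{\ell,m}&=R^{-\ell}\psi_{\ell,m}(R)+\frac1{\kappa_\ell}
\int_0^R\big(s^{-\ell}-R^{-\kappa_\ell}s^{N+\ell-1}\big)
\zeta_{\ell,m}(s)\,ds,
\end{align}
and $\sum_{m=1}^{M_\ell}
\big((\alpha_{\ell,m})^2+(\alpha'_{\ell,m})^2\big)\neq0$.
\end{Theorem}

In \cite{FF} each of these integrals is split into two. We keep the
parts together because $h$ may be unbounded near $\partial B_R'$. Also,
the arXiv version of \cite{FF} has the opposite sign in front of the
integral in \eqref{eq:alpha}. That sign corresponds to $-\Delta U=V$
and has to be corrected. Indeed, for $h=0$, $V=1$ and
$U=|z|^2/(2N+2)$ we have $\ell=0$ and $\widehat U=0$, and the two terms
being subtracted in \eqref{eq:alpha} are both equal to
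$|\Sp|^{1/2}R^2/(2N+2)$.

The other three theorems of \cite{FF} are consequences of Theorem
\ref{t:main}. We include them for completeness.

\begin{Theorem}\label{t:sucp}
If $(U,V)$ is a weak solution to \eqref{eq:system} and
$U(z)=o(|z|^n)$ as $z\to0$ for every $n\in\N$, then $U\equiv V\equiv0$
in $B_R^+$.
\end{Theorem}

For the next two statements, let $N>3$ and let $\Omega\subset\R^N$ be
open. Let $\mathcal D$ be the completion of
$\mathcal T=\{\phi\in C^\infty_c(\overline{\R^{N+1}_+}):
\phi_t(\cdot,0)=0\}$ in the norm $\|\Delta\phi\|_{L^2(\R^{N+1}_+)}$.
The weak form of the problem $\Delta^2U=0$ in $\R^{N+1}_+$,
$\partial_\nu U=0$ on $\R^N$, $\partial_\nu\Delta U=hu$ on $\Omega$ is
\begin{equation}\label{eq:fourth}
\int_{\R^{N+1}_+}\Delta U\,\Delta\phi\,dz=-\int_\Omega hu\phi\,dx
\quad\text{for all $\phi\in\mathcal T$ with }
\operatorname{supp}\phi(\cdot,0)\subset\Omega.
\end{equation}

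\begin{Theorem}\label{t:fourth}
Let $\overline{B_R'}\subset\Omega$, $h\in L^\infty_{\rm loc}(\Omega)$,
and let $U\in\mathcal D$ satisfy \eqref{eq:fourth}.
\begin{enumerate}[\rm (i)]
\item If $U\not\equiv0$, the conclusions of Theorem \ref{t:main} hold
with $V=\Delta U$.
\item If $U(z)=o(|z|^n)$ as $z\to0$ for every $n\in\N$, then
$U\equiv0$.
\end{enumerate}
\end{Theorem}

Let $\F$ be the unitary Fourier transform in $x$, and let
$\mathcal D^{3/2,2}(\R^N)$ be the completion of $C^\infty_c(\R^N)$ for
the scalar product
$(u,\phi)_{3/2}=\int_{\R^N}|\xi|^3\F u\,\overline{\F\phi}\,d\xi$.

\begin{Theorem}\label{t:frac}
Let $a\in L^\infty_{\rm loc}(\Omega)$, and let
$u\in\mathcal D^{3/2,2}(\R^N)$ satisfy
$(u,\phi)_{3/2}=\int_\Omega au\phi\,dx$ for all
$\phi\in C^\infty_c(\Omega)$. Then $u\equiv0$ in each of the following
cases:
\begin{enumerate}[\rm (i)]
\item for some $x_0\in\Omega$, $u(x)=o(|x-x_0|^n)$ as $x\to x_0$ for
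every $n\in\N$;
\item $u=0$ on a set $E\subset\Omega$ of positive measure.
\end{enumerate}
\end{Theorem}

The further hypothesis
$(-\Delta)^{3/2}u\in(\mathcal D^{1/2,2}(\R^N))^\star$ made in \cite{FF}
is not needed. For $u\in H^3(\R^N)$ solving the equation in all of
$\R^N$, more general results are in \cite{GR}.

Section \ref{s:voc} contains the Taylor formula. Theorems \ref{t:main}
and \ref{t:sucp} are proved in Section \ref{s:blowup}, and Theorems
\ref{t:fourth} and \ref{t:frac} in Section \ref{s:appl}.

\section{The variation of constants argument}\label{s:voc}

Since $\kappa_k^2=4\lambda_k+(N-1)^2$, a function
$w=\sum w_{k,m}Y_{k,m}\in H^1(\Sp)$ satisfies
\[
\|w\|_*^2:=\sum_{k,m}\kappa_k^2w_{k,m}^2
=\int_{\Sp}\big(4|\nabla_\theta w|^2+(N-1)^2w^2\big)\,dS.
\]
The trace inequality therefore reads
\begin{equation}\label{eq:trace}
\|w\|_{L^2(\Se)}\leq C_N\|w\|_* .
\end{equation}
Given a weak solution $(U,V)$, we define vectors in $\R^{2M_k}$ by
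\[
y_k(r)=\big(\kappa_k\varphi_{k,m}(r),\ \psi_{k,m}(r)\big)_{m=1}^{M_k},
\qquad
g_k(r)=\big(r\psi_{k,m}(r),\ -\kappa_k^{-1}\zeta_{k,m}(r)\big)_{m=1}^{M_k}.
\]
We write $y=(y_k)_{k\in\N}$, $g=(g_k)_{k\in\N}$, and denote the
$\ell^2$ norm of such sequences by $\|\cdot\|$. For a.e.\ $r$, the
function $U(r\,\cdot)$ belongs to $H^1(\Sp)$, its trace on $\Se$ is
$u(r\,\cdot)$, and
\begin{equation}\label{eq:parseval}
\|y(r)\|^2=\|U(r\,\cdot)\|_*^2+\|V(r\,\cdot)\|_{L^2(\Sp)}^2 .
\end{equation}

\begin{Lemma}\label{l:bound}
We have $\int_0^Rr^{N-1}\|y(r)\|\,dr<\infty$, and there is $L>0$ such
that
\[
\|g(r)\|\leq L\|y(r)\|\quad\text{for a.e. }r\in(0,R/2).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:parseval}, $\int_0^Rr^N\|y(r)\|^2\,dr<\infty$. The first
claim follows from the Cauchy--Schwarz inequality, as $N\geq2$.

Let $w=\sum\kappa_k^{-2}\zeta_{k,m}(r)Y_{k,m}$, the sum being over any
finite set of indices. Applying \eqref{eq:trace} to $w$ and to
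$U(r\,\cdot)$, we get
\[
\|w\|_*^2=\sum\kappa_k^{-2}\zeta_{k,m}^2(r)
=\int_{\Se}(hu)(r\theta')\,w\,dS'
\leq C_N^2\|h\|_{L^\infty(B'_{R/2})}\|U(r\,\cdot)\|_*\|w\|_* .
\]
Hence the full series satisfies
\[
\sum_{k,m}\kappa_k^{-2}\zeta_{k,m}^2(r)\leq
C_N^4\|h\|^2_{L^\infty(B'_{R/2})}\|U(r\,\cdot)\|_*^2,
\]
and we can take $L=\max\{R,C_N^2\|h\|_{L^\infty(B'_{R/2})}\}$.
\end{proof}

\begin{Lemma}\label{l:voc}
For every $k\in\N$ there is a locally absolutely continuous function
$A_k$ on $(0,R)$ such that
\begin{equation}\label{eq:voc}
y_k(r)=r^kA_k(r)-\int_0^r\Big(\frac rs\Big)^{1-N-k}g_k(s)\,ds,
\qquad A_k'(r)=r^{-k}g_k(r).
\end{equation}
\end{Lemma}

\begin{proof}
Let $P=P_{k,m}$, and let $\eta=\eta(|z|)$ be smooth, constant near
$|z|=0$ and zero near $|z|=R$. Since $P$ is harmonic and
$\partial_\nu P=0$ on $B_R'$, we have
$\int_{B_R^+}\nabla(\eta U)\cdot\nabla P\,dz=0$. Therefore
\[
\int_{B_R^+}\nabla U\cdot\nabla(\eta P)\,dz
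=\int_{B_R^+}\nabla\eta\cdot(P\nabla U-U\nabla P)\,dz
=\int_0^R\eta'(r)\,r^{N+2k}\big(r^{-k}\varphi_{k,m}\big)'\,dr,
\]
and the same holds with $V,\psi_{k,m}$ in place of $U,\varphi_{k,m}$.
For $\phi=\eta P$, the right-hand sides in \eqref{eq:weak} are, after
an integration by parts in $r$,
\[
\int_0^R\eta'(r)\int_0^rs^{N+k}\psi_{k,m}(s)\,ds\,dr
\quad\text{and}\quad
-\int_0^R\eta'(r)\int_0^rs^{N+k-1}\zeta_{k,m}(s)\,ds\,dr.
\]
The inner integrals converge because $V\in L^1(B_r^+)$ and
$hu\in L^1(B_r')$. As $\eta'$ is an arbitrary element of
$C^\infty_c(0,R)$ and $N+2k=\kappa_k+1$, we obtain
\[
\big(r^{-k}y_k\big)'=\kappa_k\,r^{-\kappa_k-1}
\int_0^rs^{N+k-1}g_k(s)\,ds .
\]
So the function
$A_k(r)=r^{-k}y_k(r)+r^{-\kappa_k}\int_0^rs^{N+k-1}g_k(s)\,ds$
satisfies \eqref{eq:voc}.
\end{proof}

We now fix $\rho\in(0,R/2)$ such that $L\rho\leq\frac12$ and
$\|y(\rho)\|<\infty$, and we define
\[
I(\tau)=\int_0^\rho s^{-\tau}\|y(s)\|\,ds,\qquad
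J=\{\tau\geq1-N:\ I(\tau)<\infty\}.
\]
By Lemma \ref{l:bound}, $J$ is an interval containing $1-N$. By
\eqref{eq:voc} and Minkowski's integral inequality,
\[
K:=\big\|(\rho^kA_k(\rho))_{k\in\N}\big\|
\leq\|y(\rho)\|+L\rho^{1-N}I(1-N)<\infty .
\]
If $k\in\N\cap J$, then $A_k'=r^{-k}g_k$ is integrable on $(0,\rho)$,
so the limit
\[
a_k=\lim_{r\to0^+}A_k(r)
\]
exists. We identify $a_k$ with the sequence which has $a_k$ in the
$k$-th place and zeros elsewhere. The next lemma is the Taylor formula
announced in the introduction. Note that $\rho$, $K$ and $L$ do not
depend on $\tau$.

\begin{Lemma}\label{l:taylor}
For all $\tau\in J$ and $r\in(0,\rho)$,
\begin{equation}\label{eq:taylor}
\Big\|y(r)-\sum_{0\leq k<\tau}r^ka_k\Big\|
\leq r^\tau\big(K\rho^{-\tau}+L\,I(\tau)\big).
\end{equation}
If moreover $a_k=0$ for all $0\leq k<\tau$, then
\begin{equation}\label{eq:decay}
\|y(r)\|\leq2K(r/\rho)^\tau\ \text{ on }(0,\rho),\qquad
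\tau+\delta\in J\ \text{ for all }\delta\in(0,1).
\end{equation}
\end{Lemma}

\begin{proof}
In \eqref{eq:voc} we integrate $A_k'$ from $0$ when $k<\tau$, and from
$\rho$ when $k\geq\tau$. This gives, respectively,
\begin{align*}
y_k(r)-r^ka_k&=\int_0^r\Big[\Big(\frac rs\Big)^k
-\Big(\frac rs\Big)^{1-N-k}\Big]g_k(s)\,ds,\\
y_k(r)&=r^kA_k(\rho)-\int_r^\rho\Big(\frac rs\Big)^kg_k(s)\,ds
-\int_0^r\Big(\frac rs\Big)^{1-N-k}g_k(s)\,ds.
\end{align*}
Each kernel lies between $0$ and $(r/s)^\tau$ on its interval of
integration. Indeed, the exponents are at most $\tau$ where $r/s>1$,
and at least $\tau$ where $r/s<1$. In both cases the left-hand side is
thus bounded in modulus by
\[
\Big(\frac r\rho\Big)^\tau|\rho^kA_k(\rho)|
+\int_0^\rho\Big(\frac rs\Big)^\tau|g_k(s)|\,ds .
\]
Taking the $\ell^2$ norm in $k$, and using Minkowski's inequality and
Lemma \ref{l:bound}, we get \eqref{eq:taylor}.

Suppose that the sum in \eqref{eq:taylor} vanishes. Multiplying by
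$Lr^{-\tau}$ and integrating over $(0,\rho)$, we find
$L\,I(\tau)\leq\frac12\big(K\rho^{-\tau}+L\,I(\tau)\big)$. Since
$I(\tau)$ is finite, $L\,I(\tau)\leq K\rho^{-\tau}$. Now
\eqref{eq:taylor} gives the bound in \eqref{eq:decay}, and that bound
implies $I(\tau+\delta)<\infty$ for $\delta<1$.
\end{proof}

\section{Blow-up analysis}\label{s:blowup}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{The vanishing order.} Suppose that $a_k=0$ for every
$k\in\N\cap J$. Then \eqref{eq:decay} holds for every $\tau\in J$, so
$J$ is unbounded. Letting $\tau\to\infty$ in \eqref{eq:decay}, we see
that $y=0$ on $(0,\rho)$, that is, $U=V=0$ in $B_\rho^+$. The harmonic
function $V$ then vanishes in $B_R^+$ by analyticity. Hence $U$ is
harmonic and vanishes too, contrary to the assumption.

So there is a smallest $\ell\in\N\cap J$ with $a_\ell\neq0$. Let
$\delta\in(0,1)$. By \eqref{eq:decay} with $\tau=\ell$ we have
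$\ell+\delta\in J$, and \eqref{eq:taylor} with $\tau=\ell+\delta$
yields
\begin{equation}\label{eq:asym}
\|y(r)-r^\ell a_\ell\|=O(r^{\ell+\delta})\quad\text{as }r\to0^+.
\end{equation}
We define the coefficients of $\widehat U$ and $\widehat V$ by
$a_\ell=(\kappa_\ell\alpha_{\ell,m},\alpha'_{\ell,m})_{m=1}^{M_\ell}$.
They are not all zero.

\smallskip
\emph{The coefficients.} By \eqref{eq:voc}, for every $r\in(0,R)$,
\[
a_\ell=A_\ell(r)-\int_0^rs^{-\ell}g_\ell(s)\,ds
=r^{-\ell}y_\ell(r)
-\int_0^rs^{-\ell}\big(1-(s/r)^{\kappa_\ell}\big)g_\ell(s)\,ds .
\]
For $s<r$ we have
$0\leq1-(s/r)^{\kappa_\ell}\leq\kappa_\ell(R-s)/R$. Moreover
$(R-s)g_\ell(s)$ is integrable near $R$, since $\phi=R^2-|z|^2$ is
admissible in \eqref{eq:weak}. By dominated convergence the formula
holds for $r=R$ as well, and its components give \eqref{eq:alpha} and
\eqref{eq:alpha'}.

\smallskip
\emph{Convergence in $H^1$.} Let
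$U_\lambda=\lambda^{-\ell}U(\lambda\,\cdot)$ and
$V_\lambda=\lambda^{-\ell}V(\lambda\,\cdot)$, with $\lambda<\rho/2$,
and let $u_\lambda$ be the trace of $U_\lambda$. From \eqref{eq:asym},
\eqref{eq:parseval} and \eqref{eq:trace},
\[
\|U_\lambda-\widehat U\|_{L^2(B_2^+)}
+\|V_\lambda-\widehat V\|_{L^2(B_2^+)}=O(\lambda^\delta),\qquad
\|u_\lambda\|_{L^2(B_2')}=O(1).
\]
A weak solution $W\in H^1(B_2^+)$ of $\Delta W=F$ in $B_2^+$,
$\partial_\nu W=f$ on $B_2'$ satisfies Caccioppoli's inequality
\[
\|W\|_{H^1(B_1^+)}\leq C\big(\|W\|_{L^2(B_2^+)}+\|F\|_{L^2(B_2^+)}
+\|f\|_{L^2(B_2')}\big).
\]
(Test with $\chi^2W$, where $\chi\in C^\infty_c(B_2)$ equals $1$ on
$B_1$, and use the trace inequality for $\chi W$.) We apply it to
$W=U_\lambda-\widehat U$, with $F=\lambda^2V_\lambda$ and $f=0$, and to
$W=V_\lambda-\widehat V$, with $F=0$ and
$f=\lambda h(\lambda\,\cdot)u_\lambda$. In both cases the right-hand
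side is $O(\lambda^\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sucp}]
We argue as in \cite{FF}. If $(U,V)\neq(0,0)$, let $\ell$ be given by
Theorem \ref{t:main}. By assumption $\lambda^{-2}U_\lambda\to0$ in
$L^2(B_1^+)$, so $\widehat U=0$. Also
$V_\lambda=\Delta(\lambda^{-2}U_\lambda)\to0$ in the sense of
distributions, so $\widehat V=0$. This contradicts Theorem
\ref{t:main}.
\end{proof}

\section{Applications to fourth order and fractional equations}
\label{s:appl}

The deductions below follow those of \cite{FF}, except that we obtain
the regularity of $\Delta U$ from Weyl's lemma and write the extension
of $u$ explicitly.

\begin{Lemma}\label{l:reg}
Let $\overline{B_R'}\subset\Omega$ and
$h\in L^\infty_{\rm loc}(\Omega)$. Let $U\not\equiv0$ belong to
$H^2(B_r^+)$ for all $r>0$ and satisfy $U_t(\cdot,0)=0$ and
\eqref{eq:fourth}. Then $(U,\Delta U)$ is a nontrivial weak solution to
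\eqref{eq:system}.
\end{Lemma}

\begin{proof}
Put $V=\Delta U$. The first identity in \eqref{eq:weak} is Green's
formula. Take $R_1>R$ with $\overline{B_{R_1}'}\subset\Omega$. By the
Lax--Milgram theorem there is $W\in H^1(B_{R_1}^+)$, with zero trace on
$S_{R_1}^+$, which weakly solves $\Delta W=0$ in $B_{R_1}^+$,
$\partial_\nu W=hu$ on $B_{R_1}'$. By \eqref{eq:fourth},
$\int_{B_{R_1}^+}(V-W)\Delta\phi\,dz=0$ for all
$\phi\in C^\infty_c(B_{R_1})$ which are even in $t$. By Weyl's lemma,
the even extension of $V-W$ is smooth and harmonic in $B_{R_1}$. Hence
$V\in H^1(B_R^+)$ and the second identity in \eqref{eq:weak} holds.
Finally, $U$ is biharmonic and so analytic in $\R^{N+1}_+$; thus it
cannot vanish identically in $B_R^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fourth}]
The even extension of $\phi\in\mathcal T$ lies in $H^2(\R^{N+1})$, so
$\|D^2\phi\|_{L^2}=\|\Delta\phi\|_{L^2}$. Since $N+1>4$, Sobolev's
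inequality shows that every $U\in\mathcal D$ belongs to $H^2(B_r^+)$
for all $r>0$, with $U_t(\cdot,0)=0$. It remains to combine Lemma
\ref{l:reg} with Theorems \ref{t:main} and \ref{t:sucp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:frac}]
Suppose that $u\not\equiv0$, and define $U$ and $V=\Delta U$ by
\[
\F U(\xi,t)=(1+t|\xi|)e^{-t|\xi|}\F u(\xi),\qquad
\F V(\xi,t)=-2|\xi|^2e^{-t|\xi|}\F u(\xi).
\]
As $N>3$, $\F u$ is integrable on $\{|\xi|<1\}$, so these frequencies
contribute a smooth function to $U$. The remaining ones contribute an
element of $H^2(\R^{N+1}_+)$. Moreover $U(\cdot,0)=u$ and
$U_t(\cdot,0)=0$. For $\phi\in\mathcal T$, two integrations by parts
give
\[
\int_0^\infty e^{-t|\xi|}(\partial_t^2-|\xi|^2)\F\phi(\xi,t)\,dt
=-|\xi|\,\F\phi(\xi,0),
\]
whence $\int_{\R^{N+1}_+}V\Delta\phi\,dz=2(u,\phi(\cdot,0))_{3/2}$ by
Plancherel's theorem. Thus \eqref{eq:fourth} holds with $h=-2a$, and
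Lemma \ref{l:reg} applies around every $x_0\in\Omega$. In particular
$V$ has a trace $v\in L^2_{\rm loc}(\Omega)$. Since
$V(\cdot,t)\to2\Delta u$ in the sense of distributions as $t\to0^+$, we
have $2\Delta u=v$ in $\Omega$, and so $u\in H^2_{\rm loc}(\Omega)$.

By Theorem \ref{t:main} and the trace theorem, for each $x_0\in\Omega$
there is $\ell\in\N$ such that, as $\lambda\to0^+$,
\begin{equation}\label{eq:traces}
\lambda^{-\ell}u(x_0+\lambda\,\cdot)\to\widehat U(\cdot,0),\qquad
\lambda^{-\ell}v(x_0+\lambda\,\cdot)\to\widehat V(\cdot,0)
\quad\text{in }L^2(B_1').
\end{equation}
The two limits are not both zero, because a harmonic polynomial which
is even in $t$ is determined by its values on $\{t=0\}$.

In case (i), $\lambda^{-\ell-2}u(x_0+\lambda\,\cdot)\to0$ in
$L^2(B_1')$. Twice the Laplacian of this function is
$\lambda^{-\ell}v(x_0+\lambda\,\cdot)$, so both limits in
\eqref{eq:traces} vanish, a contradiction.

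In case (ii), recall that the gradient of an $H^1_{\rm loc}$ function
vanishes a.e.\ on its zero set. Applying this to $u$ and then to
$\nabla u$, we get $u=v=0$ a.e.\ in $E$. If $x_0\in E$ is a density
point of $E$, both rescaled functions in \eqref{eq:traces} tend to zero
in measure on $B_1'$. Again both limits vanish, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon, L. Nirenberg, \emph{Properties of solutions of
ordinary differential equations in Banach space}, Comm. Pure Appl.
Math. 16 (1963), 121--239.

\bibitem{ABR} S. Axler, P. Bourdon, W. Ramey, \emph{Harmonic Function
Theory}, 2nd ed., Springer, New York, 2001.

\bibitem{BCJLS} M. Beck, G. Cox, C. Jones, Y. Latushkin, A. Sukhtayev,
\emph{Exponential dichotomies for elliptic PDE on radial domains},
arXiv:1907.10372.

\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem
related to the fractional Laplacian}, Comm. Partial Differential
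Equations 32 (2007), 1245--1260.

\bibitem{CL} P. J. Cohen, M. Lees, \emph{Asymptotic decay of solutions
of differential inequalities}, Pacific J. Math. 11 (1961), 1235--1249.

\bibitem{DFV} A. De Luca, V. Felli, S. Vita, \emph{Edge asymptotics for
weighted Robin equations on cylinders with applications to spectral
fractional Laplacians}, arXiv:2607.29547.

\bibitem{FaFe} M. M. Fall, V. Felli, \emph{Unique continuation property
and local asymptotics of solutions to fractional elliptic equations},
Comm. Partial Differential Equations 39 (2014), 354--397.

\bibitem{FF} V. Felli, A. Ferrero, \emph{Unique continuation and
classification of blow-up profiles for elliptic systems with Neumann
boundary coupling and applications to higher order fractional
equations}, arXiv:1810.10765 (October 2018).

\bibitem{FF2} V. Felli, A. Ferrero, \emph{Unique continuation
principles for a higher order fractional Laplace equation},
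arXiv:1809.09496.

\bibitem{GR} M.-\'A. Garc\'ia-Ferrero, A. R\"uland, \emph{Strong unique
continuation for the higher order fractional Laplacian},
arXiv:1902.09851.

\bibitem{GL} N. Garofalo, F.-H. Lin, \emph{Monotonicity properties of
variational integrals, $A_p$ weights and unique continuation}, Indiana
Univ. Math. J. 35 (1986), 245--268.

\bibitem{HW} P. Hartman, A. Wintner, \emph{On the local behavior of
solutions of non-parabolic partial differential equations}, Amer. J.
Math. 75 (1953), 449--476.

\bibitem{Lax} P. D. Lax, \emph{A stability theorem for solutions of
abstract differential equations, and its application to the study of
the local behavior of solutions of elliptic equations}, Comm. Pure
Appl. Math. 9 (1956), 747--766.

\bibitem{Li} Z. Li, \emph{Unique continuation for Robin problems with
non-smooth potentials}, arXiv:2304.04342.

\bibitem{P} H. Prasad, \emph{Strong unique continuation for fractional
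Schr\"odinger operators}, arXiv:2608.30232.

\bibitem{R} A. R\"uland, \emph{Unique continuation for fractional
Schr\"odinger equations with rough potentials}, Comm. Partial
Differential Equations 40 (2015), 77--114.

\bibitem{Y} R. Yang, \emph{On higher order extensions for the
fractional Laplacian}, arXiv:1302.4413.

\end{thebibliography}

\end{document}
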